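\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Supp}{\mathsf{Supp}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\newcommand{\idm}{\mathfrak m}
\newcommand{\idn}{\mathfrak n}
\newcommand{\idp}{\mathfrak p}
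\newcommand{\idq}{\mathfrak q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\lar}{\longrightarrow}

\title[Frobenius representation type of surface singularities]{Frobenius representation type of non--isolated surface singularities and matrix problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the modules of finite $F$--representation type over all complete local rings of characteristic $p$ and dimension at most two with finite residue field. No normality is assumed. A module has this property if and only if each two--dimensional component of its support has a finite regular cover, and the quiver representations which glue the module along curves are defined over $\Fbar$. It follows that a seminormal surface singularity has finite $F$--representation type exactly when its normalization does, and that the cone over a reduced projective curve has it exactly when all components of the curve are rational. We also find all rings over which every module has finite $F$--representation type. The degenerate cusps are among them.
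\end{abstract}

\maketitle

\section{Introduction, motivation and historical remarks}

Let $A$ be a complete local ring of characteristic $p>0$ and $N$ a finitely generated $A$--module. Write $F^e_*N$ for the group $N$ on which $a\in A$ acts as $a^{p^e}$. When can all the modules $F^e_*N$ be assembled from finitely many indecomposable ones? If this is possible, $N$ is said to have \emph{finite $F$--representation type}, or FFRT for short.

For $N=A=k\ps{x,y}$, with $k$ a finite field, one sorts the monomials by the residues of their exponents modulo $p^e$ and finds that $F^e_*A$ is free. The same sorting shows that the union of three planes $k\ps{x,y,z}/(xyz)$ has FFRT. However, the union of four planes
\begin{equation}\label{E:four}
k\ps{x,y,z}/\bigl(xy(x+y)(x+zy)\bigr)
\end{equation}
does not have it. So the way in which the components are glued matters.

The notion of FFRT is due to Smith and Van den Bergh \cite{SVdB}, who applied it to rings of differential operators. Yao studied it for modules \cite{Yao}, and Takagi and Takahashi derived from it finiteness properties of local cohomology \cite{TT}. It is usually hard to decide whether a given ring has FFRT. The results closest to this article are the following.
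\begin{itemize}
\item Rings of finite Cohen--Macaulay type have FFRT, and cones over smooth curves of positive genus do not \cite{SVdB, TT}. Stanley--Reisner rings have FFRT \cite{Kamoi}.
\item Shibuta proved that a complete local domain of dimension one has FFRT if its residue field is finite or algebraically closed. He also gave counterexamples over other fields \cite{Shibuta}.
\item Hara and Ohkawa settled the question for \emph{normal graded} rings of dimension two, provided $p$ divides no weight of the associated orbifold curve \cite{HO}.
\end{itemize}

In another direction, Burban and Drozd \cite{BD} described maximal Cohen--Macaulay modules over a non--isolated surface singularity by triples. A triple consists of a module over the normalization, a module at the generic points of the singular curve, and a gluing map. In this way they proved that degenerate cusps are Cohen--Macaulay tame, and they found many new singularities of countable type. For an arbitrary surface singularity one cannot hope to classify all triples. Still, one can ask:
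\begin{itemize}
\item Which surface singularities, isolated or not, have FFRT?
\item Which modules over them have FFRT? What happens to the strings and bands over a degenerate cusp?
\end{itemize}
We answer both questions for rings with finite residue field.

\medskip\noindent
\textbf{Result A}. A \emph{regular cover} of a two--dimensional complete local domain is a finite ring extension of the form $k'\ps{x,y}$. Such covers were studied by Artin \cite{Artin} and by Esnault and Viehweg \cite{EV}. Along each curve in $\Spec(A)$, the gluing data of a module form a representation of a star--shaped quiver over the separable closure of a field $k'\ls{t}$. The quiver has one arm for each sheet of the surface through the curve. We call the representation \emph{isotrivial} if it is defined over $\Fbar$.

Let $\dim A\le 2$. We prove that \emph{an $A$--module has FFRT if and only if all two--dimensional components of its support have regular covers and all its gluing representations are isotrivial}, see Theorem \ref{T:main}. In particular, the way in which the singular curves meet at the closed point creates no further obstruction. Neither does wild or inseparable ramification of the gluing maps.

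\medskip\noindent
\textbf{Result B}. A seminormal surface singularity has FFRT if and only if its normalization has, see Corollary \ref{C:seminormal}. The cone over a reduced projective curve with arbitrary singularities has FFRT if and only if all components of the curve are rational, see Corollary \ref{C:cones}.

\medskip\noindent
\textbf{Result C}. \emph{All} modules over $A$ have FFRT if and only if all two--dimensional components have regular covers and at most three sheets pass through each curve, see Corollary \ref{C:all}. This applies to all the surface singularities of tame and countable type constructed in \cite{BD}.

\medskip
The regular cover is obtained as a slice of the affine hull of a frame bundle. Isotriviality comes from a Taylor expansion of the gluing representation. For the converse, we compare the given module with a monomial module on a union of planes through one line. The finiteness of the residue field cannot be dropped, see Remark \ref{R:field}.

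\section{Generalities on Frobenius direct images}

Throughout, $(A,\idm)$ is a complete Noetherian local ring of characteristic $p$ and dimension at most two, with finite residue field $k$. Modules are finitely generated, so the Krull--Schmidt theorem holds for them. We write $q=p^e$, and all estimates $O(\,\cdot\,)$ refer to $e\to\infty$. The dimension of a prime ideal $\idp$ is $\dim A/\idp$. The direct summands of the modules $M^n$ form the class $\add(M)$.

\subsection{Families of finite type}
A family of modules has \emph{finite type} if it is contained in $\add(M)$ for some module $M$. A module $N$ has FFRT if the family $\{F^e_*N\}_{e\ge0}$ has finite type. We use the same definitions over localizations of $A$ and for representations of quivers. The modules $N$ and $F^e_*N^n$, where $n\ge 1$, have FFRT simultaneously. The property is preserved by localization and by restriction of scalars along a finite ring homomorphism.

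\begin{lemma}\label{L:perturb}
Let $0\to X_i\to Y_i\to Z_i\to 0$ be exact sequences of $A$--modules which split at every non--maximal prime. Assume that the $Z_i$ fall into finitely many isomorphism classes.
\begin{enumerate}
\item If $\{X_i\}$ has finite type, then so has $\{Y_i\}$.
\item If the $Z_i$ have finite length, then the converse is also true.
\end{enumerate}
In particular, a module and a submodule of finite colength have FFRT simultaneously.
\end{lemma}

\begin{proof}
We may assume that $Z_i=Z$ for all $i$.

(1) Write $X_i=\bigoplus_j L_j^{n_{ij}}$, with $L_j$ taken from a fixed finite list. The components of the extension class lie in the finite sets $H^0_\idm\Ext^1_A(Z,L_j)$. If two components belonging to the same $L_j$ are equal, then an elementary automorphism of $L_j^2$ makes one of them zero, and a copy of $L_j$ splits off from $Y_i$. After all such splittings the multiplicities $n_{ij}$ are bounded. Only finitely many extensions remain.

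(2) Argue in the same way with the components of the map $Y_i\to Z$. They lie in finite sets of the form $\Hom_A(L_j,Z)$.

For the last statement, note that $F^e_*$ is exact and preserves length, and that there are finitely many modules of each finite length.
\end{proof}

\subsection{Multiplicities}
For an indecomposable module $L$, let $\nu_L(X)$ be its multiplicity as a direct summand of $X$. Consider the additive functor
\[
T_L(X)=\Hom_A(L,X)/\rad(L,X).
\]
The dimension of $T_L(X)$ over the finite field $\End(L)/\rad\End(L)$ is $\nu_L(X)$. If $T_L(\varphi)$ has rank $n$, then the map $\varphi$ has the identity of $L^n$ as a direct summand. The next estimate is in the spirit of Yao's theory of $F$--contributors \cite{Yao}.

\begin{lemma}\label{L:mult}
Let $N\to N'\to N$ be maps whose composition is multiplication by $c\in A$, where $\dim N/cN\le1$. Then
$\nu_L(F^e_*N)\le\nu_L(F^e_*N')+O(q)$.
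\end{lemma}

\begin{proof}
We may assume that $c\in\idm$. The endomorphism $c$ of $N$ makes $T=T_L(F^e_*N)$ a module over a polynomial ring $\Fp[z]$. Let $L$ have $\mu$ generators. Maps $L\to\idm F^e_*N$ belong to the radical, so $T$ is a subquotient of the $\Fp[z]$--module $(N/\idm^{[q]}N)^\mu$. Since $\dim N/cN\le 1$, the latter has $O(q)$ generators. As $\Fp[z]$ is a principal ideal domain, the same holds for $T$. Thus $\dim_{\Fp}T/zT=O(q)$. Finally, $zT$ is a subquotient of $T_L(F^e_*N')$.
\end{proof}

\subsection{Normal surface singularities}
Let $R$ be a complete normal local domain of dimension two and characteristic $p$ with finite residue field. Its punctured spectrum $U$ is regular of dimension one. The category $\CM(R)$ of maximal Cohen--Macaulay modules is equivalent to the category of vector bundles on $U$. We write $Z\boxtimes Z'$ and $F^{e*}Z$ for the modules corresponding to the tensor product and to the Frobenius pull--back of bundles. The projection formula reads
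\begin{equation}\label{E:proj}
Z\boxtimes F^e_*R\cong F^e_*(F^{e*}Z).
\end{equation}

The ring $R$ is a complete Cohen--Macaulay isolated singularity over a perfect field. Hence it has an ideal $\mathfrak a$ of finite colength such that every $Z\in\CM(R)$ is determined up to isomorphism by $Z/\mathfrak aZ$, see \cite[Chapter 6]{Yoshino} or \cite[Chapter 15]{LW}. The ring $R/\mathfrak a$ is finite, and the number of generators of $Z$ is bounded in terms of its rank. This gives the following well--known fact.

\begin{theorem}\label{T:finite}
The category $\CM(R)$ has finitely many isomorphism classes of objects of each rank. In particular, the divisor class group of $R$ is finite.
\end{theorem}

\section{Regular covers}

In this section $R$ and $U$ are as in Subsection 2.3, unless stated otherwise. A regular cover of a complete local domain contains its normalization. So a domain has a regular cover if and only if its normalization has one.

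\subsection{Construction of a regular cover}

\begin{proposition}\label{P:frame}
Assume that there is $0\ne M\in\CM(R)$ such that $Z\boxtimes M\in\add(M)$ for all $Z\in\CM(R)$. Then $R$ has a regular cover.
\end{proposition}

\begin{proof}
Let $\idm_R$ be the maximal ideal of $R$, and put $m=\rk M$ and $G=\GL_m$. Let $\pi:P\to U$ be the frame bundle of $M$. The ring $S=\Gamma(P,\mathcal O_P)$ is a normal domain with an action of $G$. Since $\pi$ is affine, we have $P=\Spec(S)\setminus V(\idm_RS)$.

\smallskip\noindent
\underline{Step 1}. \emph{The $R$--algebra $S$ is finitely generated, the ideal $\idm_RS$ is proper, and its minimal primes have height two.}

By Theorem \ref{T:finite}, there are $a\ge0$ and $b\ge1$ such that $M_1=F^{a*}M$ satisfies $F^{b*}M_1\cong M_1$. A vector bundle with this property becomes trivial on a connected finite \'etale Galois cover $U'\to U$, see \cite{LS} or \cite[Proposition 4.1.1]{Katz}. Let $\Delta$ be the Galois group and $R'=\Gamma(U',\mathcal O)$. This is a normal local ring, finite over $R$. For the frame bundle $P_1$ of $M_1$ we have $P_1\times_UU'\cong U'\times G$. Hence
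\[
S_1:=\Gamma(P_1,\mathcal O)=R'[G]^\Delta .
\]
Thus $S_1$ is a finitely generated normal $R$--algebra, and $R'[G]$ is finite over it. The Frobenius map $P\to P_1$ raises, in local trivializations, the matrix entries to the power $p^a$. It gives inclusions $S^{p^a}\subset S_1\subset S$ and a finite extension of the fields of fractions. Since $S_1$ is excellent, $S$ is finite over $S_1$. The radical of $\idm_RR'[G]$ is a prime ideal of height two. The remaining claims follow by lying over and going down for the two finite extensions of $S_1$.

\smallskip\noindent
\underline{Step 2}. \emph{For each vector bundle $\mathcal Z$ on $U$, the $S$--module $\Gamma(P,\pi^*\mathcal Z)$ is projective.}

Indeed, $\mathcal Z\otimes M|_U$ is a direct summand of some $M^n|_U$, and $\pi^*(M|_U)$ is trivial. So $(\pi^*\mathcal Z)^m$ is a direct summand of $\mathcal O_P^{mn}$.

\smallskip\noindent
\underline{Step 3}. \emph{The ring $S$ is regular.}

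The singular locus of $S$ is closed and $G$--stable. It lies in $V(\idm_RS)$ because $P$ is regular. Suppose that it is non--empty. Let $J$ be the radical ideal of a minimal non--empty closed $G$--stable subset of it. The ring $S/J$ is reduced and of finite type over a finite field. Its singular locus is a proper closed $G$--stable subset, so $S/J$ is regular.

The ideal $J$ is generated by a finite--dimensional $G$--submodule $H$. The equivariant map $\mathcal O_P\otimes H\to\mathcal O_P$ descends to a map of vector bundles on $U$. The kernel $\mathcal Z$ of the latter is a vector bundle, because $U$ is regular of dimension one. Since $\pi$ is flat and taking sections is left exact, we get an exact sequence
\[
0\lar\Gamma(P,\pi^*\mathcal Z)\lar S\otimes H\lar S\lar S/J\lar0 .
\]
By Step 2, $S/J$ has finite projective dimension over $S$. Let $\idn\supset J$ be a maximal ideal. Its residue field has finite projective dimension over $(S/J)_\idn$, hence over $S_\idn$. So $S_\idn$ is regular, a contradiction.

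\smallskip\noindent
\underline{Step 4}. Let $\idn\supset\idm_RS$ be a maximal ideal and $d=\dim S_\idn$. The field $S/\idn$ is finite, and $\dim S_\idn/\idm_RS_\idn=d-2$ by Step 1. By prime avoidance there is a part $z_1,\dots,z_{d-2}$ of a regular system of parameters of $S_\idn$ which is a system of parameters of $S_\idn/\idm_RS_\idn$. The completion $B$ of $S_\idn/(z_1,\dots,z_{d-2})$ is regular of dimension two, and $B/\idm_RB$ is finite. Hence $R\to B$ is finite. It is injective because $\dim B=\dim R$.
\end{proof}

\begin{theorem}\label{T:necessary}
Let $N$ be an $A$--module with FFRT and $\idq\in\Supp(N)$ a prime of dimension two. Then $A/\idq$ has a regular cover.
\end{theorem}

\begin{proof}
After replacing $N$ by some $F^e_*N$, we may assume that $A$ is reduced. Let $R$ be the normalization of $A/\idq$. Every $A$--linear map between torsion free $R$--modules is $R$--linear, so their decompositions over $A$ and over $R$ agree. Call an indecomposable $L\in\CM(R)$ \emph{dominant} if the sequence $\nu_L(F^e_*R)/q$ is unbounded.

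Since $A_\idq$ is a field and $N_\idq\ne0$, there are maps $R\to N\to R$ whose composition is an element of $A\setminus\idq$. By Lemma \ref{L:mult}, each dominant module is a summand of some $F^e_*N$. So there are only finitely many dominant modules.

There is at least one. Indeed, the dimension of $(F^e_*N)_\idq$ over $A_\idq$ is a fixed positive multiple of $q^2$. Since $N$ has FFRT, there is an indecomposable $L$ with $L_\idq\ne0$ for which $\nu_L(F^e_*N)/q$ is unbounded. Let $X$ be a direct sum of normalizations of two--dimensional components of $\Spec(A)$, having the same rank as $N$ on each of these components. There are maps $N\to X\to N$ whose composition is an element lying in no two--dimensional prime. By Lemma \ref{L:mult}, the sequence $\nu_L(F^e_*X)/q$ is unbounded. As $L_\idq\ne0$, the module $L$ can come only from the summands $R$ of $X$. Thus it is dominant.

Now let $L$ be dominant, let $Z\in\CM(R)$ have rank $r$, and let $L'$ be an indecomposable summand of $Z\boxtimes L$. Then
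\[
\nu_L(F^e_*R)\le\nu_{L'}\bigl(F^e_*(F^{e*}Z)\bigr)\le r\,\nu_{L'}(F^e_*R)+O(q).
\]
The first inequality follows from \eqref{E:proj}. The second is Lemma \ref{L:mult} with $N'=R^r$. Its constant is uniform, since $F^{e*}Z$ takes finitely many values by Theorem \ref{T:finite}. Hence $L'$ is dominant. So Proposition \ref{P:frame} applies to the direct sum of all dominant modules.
\end{proof}

\subsection{Splitting up to a bounded error}
In the presence of a regular cover, the Frobenius direct images of a map which is surjective on $U$ are almost split.

\begin{proposition}\label{P:split}
Assume that $R$ has a regular cover. Let $\varphi:Z\to X$ be a map in $\CM(R)$ with cokernel of finite length. Then there are decompositions
\[
F^e_*Z=D_e\oplus Z_e,\qquad F^e_*X=D_e\oplus X_e,\qquad F^e_*\varphi=\mathrm{id}\oplus\varphi_e,
\]
in which the modules $X_e$ fall into finitely many isomorphism classes.
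\end{proposition}

\begin{proof}
\underline{Step 1}. Put $Z'=\ker(\varphi)$, and let $L\in\CM(R)$ be indecomposable. We claim that in the complex
\begin{equation}\label{E:complex}
T_L(F^e_*Z')\lar T_L(F^e_*Z)\lar T_L(F^e_*X)
\end{equation}
the kernel of the first map and the cokernel of the second have bounded size.

On $\CM(R)$ we have the adjunctions
\[
\Hom(L,F^e_*-)\cong\Hom(F^{e*}L,-),\qquad \Hom(F^e_*-,L)\cong\Hom(-,F^{e!}L).
\]
Here $F^{e!}L$ is $\Hom_R(F^e_*R,L)$, viewed as a module over the ring $F^e_*R=R$. Both $F^{e*}L$ and $F^{e!}L$ are maximal Cohen--Macaulay of the same rank as $L$, so they take finitely many values. The sequence $0\to Z'\to Z\to X\to0$ is exact and locally split on $U$. Therefore the maps
\[
\Hom(L,F^e_*Z)\to\Hom(L,F^e_*X),\qquad\Hom(F^e_*Z,L)\to\Hom(F^e_*Z',L)
\]
have finite cokernels of bounded size. Composition of maps makes $T_L(-)$ dual to $\Hom(-,L)/\rad(-,L)$. The claim follows.

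\smallskip\noindent
\underline{Step 2}. Let $B$ be a regular cover of $R$. For $Y\in\CM(R)$, let $\delta_e(Y)$ be the total rank of those indecomposable summands of $F^e_*Y$ which do not belong to $\add_R(B)$, counted with multiplicities. By Step 1,
\[
\nu_L(F^e_*Z)\ge\nu_L(F^e_*Z')+\nu_L(F^e_*X)-O(1).
\]
Multiply by $\rk L$ and sum over the finitely many indecomposable summands $L$ of $B$. This yields
\begin{equation}\label{E:delta}
\delta_e(Z)\le\delta_e(Z')+\delta_e(X)+O(1)
\end{equation}
for every map $\varphi$ as in the statement.

\smallskip\noindent
\underline{Step 3}. We show that $\delta_e(Y)$ is bounded for every non--zero $Y\in\CM(R)$. Passing to a multiple of $Y$, we may assume that its determinant is trivial. Put $r=\rk Y$. By Bourbaki's theorem \cite[VII, \S4.9]{Bourbaki}, $Y$ has a free submodule of rank $r-1$ whose quotient is an ideal. As the determinant is trivial, this ideal can be taken of finite colength. Choose two of its elements which generate an ideal of finite colength, and lift them to $Y$. We obtain exact sequences
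\[
0\lar R^{r-1}\lar Y\lar R,\qquad 0\lar R\lar R^{r+1}\lar Y,
\]
whose last maps have cokernels of finite length. In the second sequence the kernel is free because it is reflexive of rank one with trivial class.

We have $\delta_e(B)=0$, since $F^e_*B$ is free over $B$. Apply \eqref{E:delta} to the second sequence, with $Y$ a multiple of $B$. It gives $(r+1)\delta_e(R)\le\delta_e(R)+O(1)$, so $\delta_e(R)$ is bounded. The first sequence then bounds $\delta_e(Y)$ for every $Y$.

\smallskip\noindent
\underline{Step 4}. For each indecomposable summand $L$ of $B$, split off from $F^e_*\varphi$ as many copies of $\mathrm{id}_L$ as the rank of the second map in \eqref{E:complex}. By Steps 1 and 3, the remaining part $X_e$ of $F^e_*X$ has bounded rank. Now use Theorem \ref{T:finite}.
\end{proof}

The following consequence is the tool for passing to non--normal rings.

\begin{corollary}\label{C:descent}
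Let $R$ be a finite $A$--algebra which is a product of two--dimensional normal local domains having regular covers. Let $\varphi:Z\to X$ be a map of maximal Cohen--Macaulay $R$--modules with cokernel of finite length, and let $N\to X$ be any map of $A$--modules. If the $A$--module $Z\times_XN$ has FFRT, then so has $N$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{P:split} to each factor of $R$. We get
$F^e_*(Z\times_XN)\cong Z_e\times_{X_e}F^e_*N$. Hence there are exact sequences of $A$--modules
\[
0\lar F^e_*(Z\times_XN)\lar Z_e\oplus F^e_*N\lar X'_e\lar0,
\]
where $\mathrm{im}(\varphi_e)\subset X'_e\subset X_e$. The index of $X'_e$ in $X_e$ is at most the order of the cokernel of $\varphi$. So the $X'_e$ fall into finitely many isomorphism classes. At a non--maximal prime $\idp$ of $A$, the map $\varphi_e$ is a surjection onto a projective $R_\idp$--module, and the sequence splits. Lemma \ref{L:perturb} finishes the proof.
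\end{proof}

\section{The matrix problem along a curve}\label{S:matrix}

In this section $A$ is reduced, and $R$ denotes the product of the normalizations of its two--dimensional components.

\subsection{Gluing representations}
We use a variant of the triples of Burban and Drozd \cite[Section 3]{BD} which is available for every module.

\begin{definition}
A \emph{gluing datum} for an $A$--module $N$ is an isomorphism $N\cong X\times_YV$ in which
\begin{itemize}
\item $X$ is a maximal Cohen--Macaulay $R$--module and $X\to Y$ is a surjection of $R$--modules;
\item $\theta:V\to Y$ is a map of $A$--modules, both of dimension at most one.
\end{itemize}
\end{definition}

For example, if $A$ is equidimensional of dimension two and $I$ is the conductor ideal, then $A=R\times_{R/I}A/I$ is a gluing datum.

\begin{lemma}
Every $A$--module $N$ has a gluing datum.
\end{lemma}

\begin{proof}
Let $X$ be the reflexive hull of the $R$--module $R\otimes_AN$. The kernel and the cokernel of $N\to X$ are killed by some $c\in\idm$ lying in no two--dimensional prime. Define $\iota:X\to N$ by $\iota(x)=cn$, where $n$ is any preimage of $cx$. The composition $X\to N\to X$ is $c^2$. Hence $\iota$ is injective and $N\cong X\times_{X/c^2X}N/\iota(X)$.
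\end{proof}

Fix a gluing datum and a one--dimensional prime $\idp$ of $A$. Its residue field has the form $K=k'\ls t$ with $k'$ finite. Let $K^s\subset\overline K$ be the separable and the algebraic closure. A \emph{sheet} through $\idp$ is an $A$--algebra homomorphism $\sigma:R\to\overline K$. We denote the finite set of sheets by $\Sigma_\idp$.

Choose $l\ge 1$ such that $\idp^l$ kills $V_\idp$ and $Y_\idp$, and choose a coefficient field $K\subset A_\idp/\idp^lA_\idp$. Let $E$ be the largest \'etale subalgebra of the finite $K$--algebra $R_\idp/\idp^lR_\idp$. The sheets correspond to the $K$--algebra maps $E\to K^s$. Therefore
\[
Y_\idp\otimes_KK^s=\bigoplus_{\sigma\in\Sigma_\idp}W_\sigma,\qquad W_\sigma=Y_\idp\otimes_{E,\sigma}K^s .
\]

\begin{definition}
The \emph{gluing representation} $W$ of $N$ along $\idp$ consists of the space $W_\bullet=V_\idp\otimes_KK^s$ and the maps $W_\bullet\to W_\sigma$ induced by $\theta$. It is a representation of the star--shaped quiver with one source and one sink for each sheet. A representation over $K^s$ is \emph{isotrivial} if it is obtained by extension of scalars from the subfield $\Fbar$.
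\end{definition}

For a fixed gluing datum, $W$ vanishes for all but finitely many $\idp$. We shall also use the following observation: for $e\gg0$, the $q$--th power maps give ring homomorphisms
\begin{equation}\label{E:powers}
A_\idp/\idp^lA_\idp\lar K\qquad\text{and}\qquad R_\idp/\idp^lR_\idp\lar E .
\end{equation}

\subsection{Representations of finite $F$--representation type}

\begin{proposition}\label{P:isotrivial}
Let $W$ be a finite--dimensional representation of a finite quiver over $K^s$, where $K=k'\ls t$ with $k'$ finite. If the family $\{F^e_*W\}$ has finite type, then $W$ is isotrivial.
\end{proposition}

\begin{proof}
Put $\mathbb L=K^s$ and $\Omega=\overline K$. We have $\mathbb L=\mathbb L^q(t)$ and $\bigcap_q\mathbb L^q=\Fbar$.

\smallskip\noindent
\underline{Step 1}. Setting $\eps=1\otimes t-t\otimes1$, we get $\Omega\otimes_{\mathbb L^q}\mathbb L=\Omega[\eps]/(\eps^q)$. In the limit, the maps $a\mapsto1\otimes a$ give the Taylor homomorphism $\tau:\mathbb L\to\Omega\ps\eps$, which is $\Fbar$--linear.

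The fields $\tau(\mathbb L)$ and $\Omega$ are linearly disjoint over $\Fbar$. Indeed, let $a_1,\dots,a_n\in\mathbb L$ be linearly independent over $\Fbar$. Their linear relations over $\mathbb L^q$ span a subspace of $\mathbb L^n$, and these subspaces decrease with $q$. The eventual value is defined over every $\mathbb L^q$. Its reduced echelon basis then has entries in $\Fbar$, so it is zero. Thus the $a_i$ are independent over $\mathbb L^q$ for some $q$, and the $\tau(a_i)$ are independent over $\Omega$.

Put $\mathcal W=\Omega\ps\eps\otimes_{\tau}W$, $\mathcal W_q=\mathcal W/\eps^q\mathcal W$ and $\mathcal W_\eta=\mathcal W[\eps^{-1}]$. Viewed as a representation over $\Omega$, the object $\mathcal W_q=\Omega\otimes_{\mathbb L^q}W$ is a scalar extension of $F^e_*W$. So there is a number $b$ such that each $\mathcal W_q$ has at most $b$ pairwise non--isomorphic indecomposable summands over $\Omega$, all of dimension at most $b$.

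\smallskip\noindent
\underline{Step 2}. An indecomposable representation $Z$ over $\Omega$ remains indecomposable over $\Omega\ls\eps$. Let $\nu(Z)$ be the multiplicity of $Z\otimes\Omega\ls\eps$ in $\mathcal W_\eta$. We claim that there is a constant $C$ such that
\begin{equation}\label{E:taylor}
\nu_Z(\mathcal W_q)\le q\,\nu(Z)+C\qquad\text{for all $q$ and all $Z$ with }\dim Z\le b.
\end{equation}

Consider the $\Omega\ps\eps$--modules $H=\Hom(Z\ps\eps,\mathcal W)$ and $H'=\Hom(\mathcal W,Z\ps\eps)$. The module $H$ is the kernel of a matrix over $\Omega\ps\eps$, and $\Hom_\Omega(Z,\mathcal W_q)$ is the kernel of the same matrix modulo $\eps^q$. This matrix has bounded size. Its entries are $\Omega$--linear combinations of $1$ and of the entries of the matrices defining $\mathcal W$. Hence its minors lie in a fixed finite--dimensional subspace of $\Omega\ps\eps$, and the non--zero ones have bounded order. By the Smith normal form, the image of $H$ has bounded codimension in $\Hom_\Omega(Z,\mathcal W_q)$.

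Taking the coefficient of $\eps^{q-1}$ identifies the $\Omega[\eps]$--linear morphisms $\mathcal W_q\to Z[\eps]/(\eps^q)$ with $\Hom_\Omega(\mathcal W_q,Z)$. By the same argument, the image of $H'$ has bounded codimension in this space.

The number $\nu_Z(\mathcal W_q)$ is the rank of the composition pairing
\[
\Hom_\Omega(\mathcal W_q,Z)\times\Hom_\Omega(Z,\mathcal W_q)\lar\End(Z)/\rad\End(Z)=\Omega .
\]
On $H'\times H$, this pairing is the coefficient of $\eps^{q-1}$ in the analogous pairing $H'\times H\to\Omega\ps\eps$. The latter has rank $\nu(Z)$ over $\Omega\ps\eps$. After diagonalizing it, we see that this coefficient has rank at most $q\,\nu(Z)$ over $\Omega$. This proves \eqref{E:taylor}.

Multiply \eqref{E:taylor} by $\dim Z$ and sum over the summands of $\mathcal W_q$. We get
\[
q\dim W\le q\sum_Z\nu(Z)\dim Z+Cb^2,
\]
where the sum may be taken over all indecomposables over $\Omega$. For $q\to\infty$ this shows that $\mathcal W_\eta\cong W'\otimes_\Omega\Omega\ls\eps$ for some representation $W'$ over $\Omega$.

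\smallskip\noindent
\underline{Step 3}. Let $D\subset\mathbb L$ and $D'\subset\Omega$ be finitely generated $\Fbar$--algebras containing the entries of matrices which define $W$ and $W'$. By Step 1, the domain $D\otimes_{\Fbar}D'$ embeds into $\Omega\ls\eps$, using $\tau$ on the first factor. By Step 2 and the Noether--Deuring theorem, $W$ and $W'$ become isomorphic over its field of fractions. So they are isomorphic over $(D\otimes D')[g^{-1}]$ for some $g\ne0$. Choose a homomorphism $D'\to\Fbar$ under which $g$ has non--zero image in $D$. Then $W$ is isomorphic to the scalar extension of the corresponding specialization of $W'$.
\end{proof}

\begin{proposition}\label{P:local}
If $N_\idp$ has FFRT, then every gluing representation of $N$ along $\idp$ is isotrivial.
\end{proposition}

\begin{proof}
The ring $R_\idp$ is zero or a product of semilocal principal ideal domains. Let $J$ be its radical and $\overline R=R_\idp/J$. By a \emph{pair} we mean a $K$--linear map from a finite--dimensional $K$--space to an $\overline R$--module. Pairs are modules over a finite--dimensional algebra. For $e\gg0$, the map
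\[
\Pi_e=(V_e\stackrel{\theta}\lar Y_e):=F^e_*(V_\idp\lar Y_\idp)
\]
is a pair by \eqref{E:powers}.

For an $A_\idp$--module $M$, let $\widetilde M$ be $R_\idp\otimes M$ modulo torsion. Let $\Theta(M)$ be the pair given by the inclusion of the image of $M$ into $\widetilde M/J\widetilde M$. The functor $\Theta$ is additive. Take $M=F^e_*N_\idp$, and let $Y'_e$ be the $\overline R$--span of $\theta(V_e)$. Then $\widetilde M$ is the preimage of $Y'_e$ in $F^e_*X_\idp$, and the image of $M$ is the preimage of $\theta(V_e)$. The ring $\overline R$ is semisimple, so the surjection $\widetilde M/J\widetilde M\to Y'_e$ splits. It follows that $(\theta(V_e)\subset Y'_e)$ is a direct summand of $\Theta(M)$. On the other hand,
\[
\Pi_e\cong\bigl(\theta(V_e)\subset Y'_e\bigr)\oplus(\ker\theta\to0)\oplus(0\to Y_e/Y'_e).
\]
Hence the family $\{\Pi_e\}$ has finite type.

Now restrict scalars from $\overline R$ to $E$ and extend them from $K$ to $K^s$. A separable algebraic extension commutes with $F^e_*$, so this additive functor sends $\Pi_e$ to $F^e_*W$. It remains to apply Proposition \ref{P:isotrivial}.
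\end{proof}

\section{Main construction}

For $e\gg0$, the module $F^e_*N$ is killed by the nilradical of $A$. If $A$ is not reduced, by a gluing datum for $N$ we mean one for such a module $F^e_*N$.

\begin{theorem}\label{T:main}
Let $A$ be a complete local ring of characteristic $p$ and dimension at most two, with finite residue field. For a finitely generated $A$--module $N$, the following conditions are equivalent.
\begin{enumerate}
\item $N$ has FFRT.
\item Each two--dimensional component of $\Supp(N)$ has a regular cover, and $N_\idp$ has FFRT for each one--dimensional prime $\idp$.
\item Each two--dimensional component of $\Supp(N)$ has a regular cover, and the gluing representation of $N$ along each one--dimensional prime is isotrivial.
\end{enumerate}
If \textup{(3)} holds for one choice of the gluing datum and the coefficient fields, then it holds for all choices.
\end{theorem}

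Theorem \ref{T:necessary} shows that (1) implies (2). By Proposition \ref{P:local}, (2) implies (3) for all choices. It remains to deduce (1) from (3) for one choice. We first introduce the modules with which $N$ will be compared.

\subsection{Monomial modules}
Let $\kappa$ be a finite field, $O=\kappa\ps s$, and $\Sigma$ a finite set. Consider the union of planes through one line
\[
C=O\ps{u_\sigma\mid\sigma\in\Sigma}/(u_\sigma u_\rho\mid\sigma\ne\rho).
\]
This is the fibre product of the rings $O\ps{u_\sigma}$ over $O$. For a representation $W=(\theta_\sigma:W_\bullet\to W_\sigma)_{\sigma\in\Sigma}$ over $\kappa$, define the $C$--module
\[
M(W)=\Bigl\{\bigl(v,(f_\sigma)\bigr)\in W_\bullet\ps s\oplus\bigoplus_\sigma W_\sigma\ps{s,u_\sigma}\ \Big|\ f_\sigma|_{u_\sigma=0}=\theta_\sigma(v)\Bigr\}.
\]

\begin{lemma}\label{L:monomial}
The $C$--module $M(W)$ has FFRT.
\end{lemma}

\begin{proof}
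Sort the monomials $s^iu_\sigma^j$ by the residues of $i$ and $j$ modulo $q$. This decomposition is stable under the $q$--th powers of elements of $C$. For a fixed residue of $i$, the part with $j\equiv0$, including $v$, is a copy of $M(F^e_*W)$. The parts with $j\not\equiv0$ are not involved in the gluing condition. Hence
\[
F^e_*M(W)\cong M(F^e_*W)^q\oplus\bigoplus_\sigma O\ps{u_\sigma}^{\,q(q-1)\dim W_\sigma}.
\]
Since $\kappa$ is finite, $F^e_*W$ takes finitely many values.
\end{proof}

\begin{lemma}\label{L:arc}
Let $R$ be a two--dimensional complete local domain having a regular cover, and let $\alpha:R\to O=\kappa\ps s$ be a finite homomorphism. After replacing $O$ by its integral closure in a finite field extension, $\alpha$ factors as
\[
R\lar O\ps u\xrightarrow{\ u\mapsto0\ }O,
\]
where the first map is a regular cover.
\end{lemma}

\begin{proof}
Let $R\subset B=k'\ps{x,y}$ be a regular cover. By lying over, $\alpha$ extends to a finite homomorphism $\beta:B\to O$ after enlarging $O$. We may assume that $\beta(x)\ne0$. Define $B\to O\ps u$ to agree with $\beta$ on $k'$ and on $x$, and to send $y$ to $\beta(y)+u$. This map is finite, hence injective, and it reduces to $\beta$ modulo $u$.
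\end{proof}

\subsection{End of the proof of Theorem \ref{T:main}}
We may assume that $A$ is reduced, and we use the notation of Section \ref{S:matrix}. Let $N=X\times_YV$ be a gluing datum satisfying (3). The modules $X$ and $Y$ vanish on the factors of $R$ which belong to components not contained in $\Supp(N)$. Omitting these factors, we may assume that every factor of $R$ has a regular cover. Let $\mathcal P$ be the finite set of one--dimensional primes in the support of $V\oplus Y$. Fix $q=p^e$ so large that \eqref{E:powers} is defined for all $\idp\in\mathcal P$.

\smallskip\noindent
\underline{Step 1}. \emph{The model.} Let $\idp\in\mathcal P$. Since the gluing representation is isotrivial, there is a finite extension $K'=\kappa\ls s$ of $K$, containing all $\sigma(E)$, such that
\[
\bigl(V_\idp\otimes_KK'\lar Y_\idp\otimes_{E,\sigma}K'\bigr)_{\sigma\in\Sigma_\idp}\cong W^\idp\otimes_\kappa K'
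\]
for a representation $W^\idp$ over the finite field $\kappa$. This remains true for any larger finite extension. Put $O_\idp=\kappa\ps s$. The maps \eqref{E:powers} give finite homomorphisms
\[
\alpha:A\to O_\idp,\quad a\mapsto a^q,\qquad\qquad\alpha_\sigma:R\to O_\idp,\quad r\mapsto\sigma(r^q),
\]
and each $\alpha_\sigma$ extends $\alpha$. By Lemma \ref{L:arc}, after enlarging $K'$, each $\alpha_\sigma$ lifts to a map $R\to O_\idp\ps{u_\sigma}$ which is a regular cover of a factor of $R$. On $A$ all these lifts reduce to $\alpha$. So they define a finite homomorphism from $A$ to the ring $C$ of Subsection 5.1, formed with $O=O_\idp$ and $\Sigma=\Sigma_\idp$.

Let $n$ be a common multiple of the degrees $[K':K]$ for all $\idp\in\mathcal P$. Replace each $W^\idp$ by the direct sum of $n/[K':K]$ copies of itself, and put
\[
V^\flat=\bigoplus_\idp W^\idp_\bullet\otimes_\kappa O_\idp,\qquad
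Y^\flat=\bigoplus_{\idp,\sigma}W^\idp_\sigma\otimes_\kappa O_\idp,\qquad
X^\flat=\bigoplus_{\idp,\sigma}W^\idp_\sigma\otimes_\kappa O_\idp\ps{u_\sigma}.
\]
Here $A$ acts on $V^\flat$ through the maps $\alpha$, and $R$ acts on $Y^\flat$ and $X^\flat$ through the maps $\alpha_\sigma$ and their lifts. The $R$--module $X^\flat$ is maximal Cohen--Macaulay. By Lemma \ref{L:monomial}, the $A$--module
\[
N^\flat=X^\flat\times_{Y^\flat}V^\flat=\bigoplus_\idp M(W^\idp)
\]
has FFRT.

\smallskip\noindent
\underline{Step 2}. \emph{Comparison along the curves.} At each $\idp\in\mathcal P$, the map $V^\flat\to Y^\flat$ is a sum of $n/[K':K]$ copies of $(V_\idp\to Y_\idp)\otimes_KK'$, with $A$ and $R$ acting by $q$--th powers. A basis of $K'$ over $K$ identifies it with $F^e_*(V_\idp\to Y_\idp)^n$.

Replace $N$ and its gluing datum by the $n$--th multiples of their direct images under $F^e$. This does not affect FFRT. Choose $a\in\idm$ lying in no $\idp\in\mathcal P$. Then $V^\flat\to Y^\flat$ and $V\to Y$ become isomorphic after inverting $a$. Clearing denominators, we obtain an $A$--linear map $V^\flat\to V$ and an $R$--linear map $Y^\flat\to Y$. They commute with the gluing maps and are isomorphisms on the punctured spectrum.

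\smallskip\noindent
\underline{Step 3}. \emph{Comparison on the normalization.} Put $X^0=\ker(X\to Y)$. The module $\Ext^1_R(X^\flat,X^0)$ has finite length, because $X^\flat$ is locally free away from the closed points of $\Spec(R)$. After multiplying both maps of Step 2 by a further power of $a$, we can therefore lift $X^\flat\to Y^\flat\to Y$ to an $R$--linear map $X^\flat\to X$.

A regular cover of a factor of $R$ is locally free of positive rank on the punctured spectrum of that factor. So there is a finite direct sum $Z^0$ of regular covers and an $R$--linear map $Z^0\to X^0$ with cokernel of finite length. The $A$--module $Z^0$ has FFRT, being a sum of regular rings which are finite over $A$. Put $Z=X^\flat\oplus Z^0$. The resulting map $\varphi:Z\to X$ has cokernel of finite length, and
\[
Z\times_XN=Z\times_YV=(X^\flat\times_YV)\oplus Z^0 .
\]

\smallskip\noindent
\underline{Step 4}. By Step 2, the natural map $N^\flat\to X^\flat\times_YV$ is an isomorphism on the punctured spectrum. It is injective, since $N^\flat$ has no non--zero submodule of finite length. By Lemma \ref{L:perturb}, the module $X^\flat\times_YV$ has FFRT. Hence so has $Z\times_XN$, and by Corollary \ref{C:descent} so has $N$. \qed

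\section{Examples and applications}

\subsection{Seminormal singularities and cones}

\begin{corollary}\label{C:seminormal}
Let $A$ be reduced, seminormal and equidimensional of dimension two. The following conditions are equivalent.
\begin{itemize}
\item $A$ has FFRT.
\item Each factor of the normalization of $A$ has FFRT.
\item $A$ has a finite extension which is a product of regular local rings.
\end{itemize}
\end{corollary}

\begin{proof}
The conductor $I$ of a seminormal ring is a radical ideal \cite{Traverso}. So for the gluing datum $A=R\times_{R/I}A/I$, every space $W_\bullet$ has dimension at most one. Such a representation of a star--shaped quiver is defined over $\Fp$. Now apply Theorem \ref{T:main} to $A$ and to the factors of $R$.
\end{proof}

\begin{corollary}\label{C:cones}
Let $\mathcal C\subset\mathbb P^m_k$ be a reduced curve and $A$ the completion of its homogeneous coordinate ring. Then $A$ has FFRT if and only if all irreducible components of $\mathcal C_{\overline k}$ are rational.
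\end{corollary}

\begin{proof}
A one--dimensional prime $\idp$ containing the conductor corresponds to a closed point of $\mathcal C$. Let $\Lambda\subset\widetilde\Lambda$ be the quotients, by the conductor, of the local ring of this point and of its normalization. Trivializing $\mathcal O(1)$ near the point, we identify $(A/I)_\idp\subset(R/I)_\idp$ with $\Lambda\otimes_kk\ls t\subset\widetilde\Lambda\otimes_kk\ls t$. So the gluing representation is isotrivial.

The factors of $R$ are the completed section rings of $\mathcal O(1)$ on the components $\widetilde{\mathcal C}_i$ of the normalization of $\mathcal C$. In genus zero, such a ring is a Veronese subring of some $k'\ps{x,y}$, and it has a regular cover.

Suppose that $\widetilde{\mathcal C}_i$ has positive genus and that $B$ is a regular cover of the corresponding factor. After blowing up closed points over $\Spec(B)$, the ideal generated by $\idm$ defines a non--zero exceptional divisor $D$, and $\mathcal O(-D)$ is the pull--back of $\mathcal O(1)$ under a morphism to $\widetilde{\mathcal C}_i$. This morphism contracts all exceptional curves, since they are rational. Hence $D^2=0$, which contradicts the negative definiteness of the intersection form.
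\end{proof}

\begin{example}\label{Ex:four}
Let $\lambda\in k\ps z\setminus\{0,1\}$ and
\[
A=k\ps{x,y,z}/\bigl(xy(x+y)(x+\lambda y)\bigr).
\]
All four components are regular. At most two sheets pass through any curve other than $\idp=(x,y)$, and a representation of a star with at most two arms is defined over $\Fp$. At $\idp$ the conductor is $(x,y)^3$. The gluing representation is given by restricting forms in $x,y$ of degree $0$, $1$ and $2$ to the four lines. The parts of degree $0$ and $2$ have no moduli. The part of degree $1$ consists of four functionals on a two--dimensional space, with cross--ratio $\lambda$. Hence $A$ has FFRT if and only if $\lambda\in k$. In particular, the ring \eqref{E:four} does not have FFRT, although its seminormalization has.
\end{example}

\subsection{Rings over which all modules have FFRT}

\begin{corollary}\label{C:all}
Every $A$--module has FFRT if and only if each two--dimensional component of $\Spec(A)$ has a regular cover and at most three sheets pass through each one--dimensional prime. If $A$ is a reduced Cohen--Macaulay surface singularity, this is also equivalent to FFRT of all maximal Cohen--Macaulay modules.
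\end{corollary}

\begin{proof}
We may assume that $A$ is reduced. A star with at most three arms is a Dynkin quiver. By Gabriel's theorem \cite{Gabriel}, all its representations are defined over $\Fp$. So the conditions are sufficient by Theorem \ref{T:main}. Regular covers are necessary by the same theorem, applied to $N=A$.

Suppose that $\sigma_1,\dots,\sigma_4$ are distinct sheets through $\idp$. Let $\overline R$ be the quotient of $R_\idp$ by its radical, $E\subset\overline R$ the largest \'etale $K$--subalgebra, and $K'/K$ a finite separable extension containing all $\sigma_i(E)$. Consider the map
\[
V_0=(K')^2\lar Y_0=(K')^4,\qquad(a,b)\mapsto(a,\,b,\,a+b,\,a+tb),
\]
where $E$ acts on the $i$--th coordinate through $\sigma_i$. Choose a finitely generated $A$--module $V$ spanning $V_0$. Choose a finitely generated $R$--module $Y$ which spans $\overline R\otimes_EY_0$ and contains the image of $V$, and a surjection $X\to Y$ from a free $R$--module.

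The gluing representation of $N=X\times_YV$ has an indecomposable summand given by four functionals with cross--ratio $t\notin\Fbar$. Summands of isotrivial representations are isotrivial, so $N$ does not have FFRT. If $A$ is a reduced Cohen--Macaulay surface singularity, then $N$ is torsion free and has finite colength in its Macaulayfication \cite[Section 2]{BD}. By Lemma \ref{L:perturb}, the latter does not have FFRT either.
\end{proof}

\begin{example}
Consider, over a finite field, the degenerate cusps and the singularities $A(\underline w)$, $D(\underline w)$ and $\widetilde D(\underline w)$ of \cite{BD}. Their normalizations are products of cyclic quotient singularities, which have regular covers, and at most two sheets pass through each curve. So every module over these rings has FFRT. In particular, the Frobenius direct images of any string or band module involve only finitely many strings and bands, although these rings have infinitely many indecomposable maximal Cohen--Macaulay modules.
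\end{example}

\begin{remark}\label{R:field}
Theorem \ref{T:main} is false for general perfect residue fields. Let $k$ be perfect, and let $\lambda\in k$ be transcendental over $\Fp$. The $k\ps{x,y}$--module
$N=k\ps{x,y}/\bigl(xy(x+y)(x+\lambda y)\bigr)$
satisfies condition (2). Apply the functor $\Theta$ from the proof of Proposition \ref{P:local} at the closed point of this curve. For $e\gg0$, the pair $\Theta(F^e_*N)$ has a summand given by four functionals with cross--ratio $\lambda^{1/q}$. These summands are pairwise non--isomorphic, so $N$ does not have FFRT. Over a finite field, Frobenius moves such parameters at the closed point periodically. This is why only the curves and the components enter the criterion.
\end{remark}

\end{document}
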